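\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\df}{\mathrm{df}}

\title{Random features and Hankel rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random features models with $N\sim D^L$ hidden units, trained on $P\sim D^K$ Gaussian inputs in dimension $D$, are believed to act as polynomial students of degree $\min(K,L)$, unable to learn any degree missing from the Hermite expansion of their activation. We prove an exact asymptotic formula for the average error of ridge regression in this model, for arbitrary teachers and without assuming that the low-order Hermite coefficients are non-zero. The formula replaces the polynomial rule with a different one. Functions are learned in blocks, delimited by the non-zero terms of a sequence of Hankel determinants of the Hermite coefficients, and each block is learned at an exponent equal to the mean degree of its members. A missing Hermite coefficient therefore only delays learning, unless all the higher ones of the same parity are missing too. Some functions are learned earlier than their degree suggests, and others are never learned. The same staircase holds for smooth strongly convex losses.
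\end{abstract}

\tableofcontents

\section{Introduction}

Very wide neural networks, sampled from a Bayesian posterior or trained close to initialization, reduce to kernel machines~\cite{neal,jacot}. The random features model (RFM)~\cite{rahimi} is the simplest finite-width version of this limit: a hidden layer of $N$ units is drawn at random, and only the readout is fitted to the $P$ examples. When the input dimension $D$ is large, the learning curve of the RFM is a staircase, with a new family of functions becoming accessible each time both $N$ and $P$ exceed a further power of $D$.

Aguirre-L\'opez, Franz and Pastore~\cite{AFP} described this staircase with the replica method, for Gaussian inputs, Gaussian first-layer weights and random multilinear teachers. They mapped the RFM with $N\sim D^L$ and $P\sim D^K$ to a noisy polynomial student. In this \emph{polynomial rule}, the degree-$\ell$ part of the teacher is learned when $\min(K,L)$ passes $\ell$, provided that the Hermite coefficient $\mu_\ell$ of the activation is non-zero. If $\mu_\ell=0$, it is not learned at all.

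Here we solve the same model rigorously for the quadratic loss and any teacher. We split the teacher into modes $(\ell,a)$, each the product of a harmonic polynomial of degree $\ell$ and a polynomial of degree $a$ in $|\bx|^2$. We prove that
\begin{itemize}
\item each mode has an explicit exponent $E(\ell,a)$, and is learned when $\min(K,L)$ passes it. The error has a closed form on the plateaus, along the steps and across the interpolation peak (Theorem~\ref{thm:main});
\item $E(\ell,a)$ equals the degree $\ell+2a$ for all modes if and only if certain Hankel determinants of the Hermite coefficients are all non-zero. Vanishing determinants merge consecutive modes into a block, learned at its mean degree;
\item the multilinear teachers of~\cite{AFP} are learned at exponent $\ell+j$, where $\mu_{\ell+2j}$ is the first non-zero coefficient among $\mu_\ell,\mu_{\ell+2},\dots$. The condition $\mu_\ell\ne0$ is thus not necessary: a student with activation $\He_3$ learns a linear teacher at $P\sim D^2$;
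\item the same exponents govern smooth strongly convex losses (Theorem~\ref{thm:loss}), and the thresholds on $N$ hold for every way of choosing the readout.
\end{itemize}
The cause is the fluctuation of the norms of inputs and weights. Although it has relative size $D^{-1/2}$, it becomes visible as soon as $N$ and $P$ gain one more power of $D$.

\subsection{Related works}

The proportional regime was solved in~\cite{meimontanari,gerace}, and the plateaus for data on the sphere in~\cite{ghorbani,mmm}. The sharpest results we know of beyond these are the following.
\begin{itemize}
\item In~\cite{HLM}, the error of ridge regression is proved at all polynomial scalings. Inputs and weights lie on spheres, the low-order Hermite coefficients are non-zero, and the high-degree coefficients of the teacher are random.
\item In~\cite{DLM}, a formula conjectured in~\cite{simon} expresses the error through the spectrum of the feature map. The proof assumes a concentration property of the eigenfunctions which, as its authors note, many non-linear features do not have. The algebraic form of our Eq.~\eqref{eq:error} is theirs. Our contribution is to find the operator that enters it for the Gaussian RFM, and to prove the formula there.
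\item In~\cite{wen}, general losses are treated for $N\sim P\sim D^2$, Gaussian inputs and weights of unit norm. Gaussian equivalence is shown to require a correction when the teacher has low-dimensional structure.
\item In~\cite{rizzi}, learning curves are obtained for polynomial inner-product kernels on anisotropic Gaussian data.
\end{itemize}
The delayed steps found here cannot occur with weights of fixed norm (Sec.~\ref{sec:examples}), which is the setting of~\cite{HLM,wen}.

Norm fluctuations are known to add low-rank terms to kernel matrices in the proportional regime~\cite{elkaroui,benigni}. The separation of radial and harmonic variables is used in~\cite{joshi}, where the input norm is shown to matter for learning single-index models, and in~\cite{fernandez} for geometric graphs. Our analysis of graded matrices is close in spirit to the flat limit of kernel matrices~\cite{flat,usevich}. The blocks of Hankel determinants are classical in the theory of the Pad\'e table~\cite{gragg}. The probabilistic part combines the cavity method~\cite{mpv} with Gaussian concentration, which was applied to random features in~\cite{louart}.

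\section{The model}\label{sec:model}

\begin{table}[t]
\centering
\begin{tabular}{cl}
Symbol & Definition\\\hline
$D$, $N\sim D^L$, $P\sim D^K$ & input dimension, number of features, number of samples\\
$J$, $n$, $M$ & $\min(K,L)$, $\min(N,P)$, $\max(N,P)$\\
$\alpha$, $\beta$ & $\lim D^J/P$, $\lim D^J/N$\\
$Z$ & a standard Gaussian variable\\
$\mu_\ell$, $\mu_\perp^2$ & $\E[\sigma(Z)\He_\ell(Z)]$, $\sum_{\ell>J}\mu_\ell^2/\ell!$\\
$\vartheta$, $s^{\underline a}$ & $t\,\mathrm{d}/\mathrm{d}t$, $s(s-1)\cdots(s-a+1)$\\
$\langle\cdot,\cdot\rangle$, $\|\cdot\|$ & scalar product and norm in $L^2(\mathcal N(0,I_D))$, or operator norm\\
$|\cdot|$, $\|\cdot\|_p$ & Euclidean norm, $L^p$ norm of a random variable
\end{tabular}
\caption{Main symbols. We set $\mu_J=0$ when $J$ is not an integer.}
\label{tab:notation}
\end{table}

Notations are collected in Table~\ref{tab:notation}. Inputs are distributed as $\bx\sim\mathcal N(0,I_D)$, and labels $y$ follow an arbitrary conditional law, which may depend on $D$. We call $f(\bx)=\E[y|\bx]$ the teacher and $\Delta=\E(y-f(\bx))^2$ the noise. The student is
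\begin{equation}
\lambda(\bx)=\frac1{\sqrt N}\sum_{i=1}^N w_i\,\sigma\Big(\frac{\bF_i\cdot\bx}{\sqrt D}\Big),\qquad \bF_i\sim\mathcal N(0,I_D)\ \text{i.i.d.}
\end{equation}
Given $P$ independent samples, its readout minimizes
\begin{equation}\label{eq:erm}
\sum_{\mu=1}^P\cL\big(y^\mu,\lambda(\bx^\mu)\big)+\frac\zeta2|\mathbf w|^2 .
\end{equation}
The loss is $\cL(y,\lambda)=(y-\lambda)^2/2$, except in Theorem~\ref{thm:loss}. Throughout, $D\to\infty$ under three assumptions:
\begin{enumerate}
\item[(A1)] $\sigma$ is locally Lipschitz, with $|\sigma'(z)|\le C(1+|z|)^C$;
\item[(A2)] $\E y^4\le C$;
\item[(A3)] $\zeta>0$ is fixed, and $N/D^L$, $P/D^K$ converge to positive constants for some real $K,L>0$. If $K>L$, then $\sigma$ is not a polynomial.
\end{enumerate}

Let $\mathcal Y_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$, whose dimension is $(1+o(1))D^\ell/\ell!$. Let $p_a$, which also depends on $\ell$, be the orthonormal Laguerre polynomial of degree $a$ for the law $\chi^2_{D+2\ell}$, with positive leading coefficient. The \emph{modes}
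\begin{equation}
\cH_{\ell,a}=\{Y(\bx)\,p_a(|\bx|^2):Y\in\mathcal Y_\ell\},\qquad \ell,a\ge0,
\end{equation}
form an orthogonal decomposition of $L^2$. Those with $\ell+2a=m$ span the Hermite polynomials of degree $m$. Products of distinct coordinates are harmonic, so the polynomials used as teachers in~\cite{AFP} involve only $a=0$.

\section{Generalization error}\label{sec:error}

The quantity of interest is $\epsilon_g=\E(y-\lambda(\bx))^2$, averaged over a test point, the training set and the features. To state its value, we consider the Hermite coefficients at a general variance $t$,
\begin{equation}
\phi_\ell(t)=t^{-\ell/2}\,\E[\sigma(\sqrt t\,Z)\He_\ell(Z)],
\end{equation}
which satisfy $\phi_\ell^{(j)}(1)=2^{-j}\mu_{\ell+2j}$ (App.~\ref{app:laguerre}). For each $\ell$ we define the moments and Hankel determinants
\begin{equation}
c_j=(\vartheta^j\phi_\ell)(1),\qquad W_0=1,\qquad W_j=\det(c_{a+b})_{0\le a,b<j}.
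\end{equation}
Thus $c_0=\mu_\ell$, $c_1=\mu_{\ell+2}/2$, $c_2=\mu_{\ell+2}/2+\mu_{\ell+4}/4$, and so on. The \emph{block} of a radial index $a$ is the interval $\{a_-,\dots,a_+\}$, where
\begin{equation}
a_-=\max\{j\le a:W_j\ne0\},\qquad a_+=\min\{j\ge a:W_{j+1}\ne0\},
\end{equation}
with $\min\emptyset=\infty$. The \emph{exponent} of the mode $(\ell,a)$ is
\begin{equation}\label{eq:rule}
E(\ell,a)=\ell+\omega_a,\qquad \omega_a=a_-+a_+ .
\end{equation}
It is the mean of the degrees $\ell+2b$ over the block. To a finite block, on which $\omega_a$ has a common value $\omega$, we attach the symmetric matrix
\begin{equation}\label{eq:B}
B_{ab}=2^{\omega/2}\left|\frac{W_{a_++1}}{W_{a_-}}\right|^{1/(a_+-a_-+1)}\frac{\mathsf m_{\omega-a-b}}{\sqrt{a!\,b!}},\qquad a_-\le a,b\le a_+,
\end{equation}
where $\mathsf m_i=\E Z^i/i!$ for $i\ge0$ and $\mathsf m_i=0$ for $i<0$. It is anti-triangular with non-zero anti-diagonal, hence invertible, and it acts by $Yp_a\mapsto\sum_bB_{ba}Yp_b$. For $k>0$ we introduce the filter
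\begin{equation}\label{eq:R}
R(k)=\begin{cases}0&\text{on modes with }E<J,\\ k(k+B^2)^{-1}&\text{on blocks with }E=J,\\ 1&\text{on modes with }E>J,\end{cases}
\end{equation}
and the scalar functions
\begin{equation}
d(k)=\frac{\mu_\perp^2}{k}+\frac1{J!}\frac{\mu_J^2}{\mu_J^2+k},\qquad e(k)=-k\,d'(k),\qquad g=1-\alpha d,\qquad h=1-\beta d .
\end{equation}

\begin{theorem}\label{thm:main}
Under (A1)--(A3), the equation
\begin{equation}\label{eq:fixed}
k\,g(k)\,h(k)=\zeta\alpha
\end{equation}
has a unique solution $k>0$ with $g,h\ge0$. At this solution, with $\cE_j=\Delta+\langle f,R(k)^jf\rangle$,
\begin{equation}\label{eq:error}
\epsilon_g=\frac{h\,\cE_2+\beta e\,\cE_1}{gh+e(\alpha h+\beta g)}+o(1),\qquad\qquad \big\|\E\lambda-(1-R(k))f\big\|\to0 .
\end{equation}
\end{theorem}

The theorem holds along every sequence of label laws. By homogeneity, the remainder in $\epsilon_g$ is therefore $o(1)\|y\|_4^2$ uniformly, and one can also average over a random teacher. With $g=1/(1+\chi^\star)$ and $h=\zeta\chi^{(0)}$, Eq.~\eqref{eq:fixed} reproduces the asymptotic saddle-point equations of~\cite{AFP} for the susceptibilities. The difference between the two theories lies in the filter $R$, which we derive next.

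\section{Kernel learning and radial modes}\label{sec:kernel}

The features are encoded in the symmetric Hilbert--Schmidt operator
\begin{equation}
Tf(\bF)=\E_\bx\big[\sigma(\bF\cdot\bx/\sqrt D)f(\bx)\big],
\end{equation}
whose square is the kernel of the infinitely wide model.

\begin{theorem}\label{thm:spectrum}
Let $\kappa=kD^{-J}$ and $R_D=\kappa(\kappa+T^2)^{-1}$. Uniformly for $k$ in compact subsets of $(0,\infty)$,
\begin{equation}
\|R_D-R(k)\|\to0,\qquad \Tr(T^2R_D)\to k\,d(k).
\end{equation}
\end{theorem}

Both operators are $1$-Lipschitz in $\log k$, so it is enough to prove this at fixed $k$.

\paragraph{An exact Hankel structure.}
Put $\varepsilon=\sqrt{2/D}$ and $\gamma_a^2=a!\prod_{i<a}(D/2+\ell+i)$, so that $\gamma_a\sim\sqrt{a!}\,\varepsilon^{-a}$. We show in App.~\ref{app:laguerre} that, for $Y\in\mathcal Y_\ell$ and $t=|\bF|^2/D$,
\begin{equation}\label{eq:action}
T(Yp_a)(\bF)=D^{-\ell/2}\gamma_a^{-1}\,(\vartheta^{\underline a}\phi_\ell)(t)\,Y(\bF).
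\end{equation}
We also show there that $T$ acts on the radial indices of sector $\ell$ as the matrix $D^{-\ell/2}\cM$, where
\begin{equation}\label{eq:M}
\cM_{ab}=\frac{\Lambda_D(s^{\underline a}\,s^{\underline b})}{\gamma_a\gamma_b},\qquad \Lambda_D(q)=\E\big[(q(\vartheta)\phi_\ell)(t)\big],\qquad t\sim\chi^2_{D+2\ell}/D .
\end{equation}
Hence $\cM$ is exactly the Gram matrix of a linear functional on polynomials in $s$. Let $\Lambda$ be the functional with $\Lambda(s^j)=c_j$. Since $\varepsilon^{-1}\log t$ is asymptotically a standard Gaussian, Taylor expansion in $\log t$ gives, for every $I$,
\begin{equation}\label{eq:taylor}
\Lambda_D(q)=\sum_{i=0}^I\Lambda(q\,s^i)\,\varepsilon^i\big(\mathsf m_i+o(1)\big)+O(\varepsilon^{I+1}).
\end{equation}
Finally, the projection $\Pi_{>m}$ on Hermite degrees above $m$ satisfies
\begin{equation}\label{eq:tail}
\|T\Pi_{>m}\|^2\le C_mD^{-(m+1)/2}.
\end{equation}
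The last two estimates are also justified in App.~\ref{app:laguerre}. We take $m=\lceil2J\rceil$. Up to $o(1)$ in norm, $D^{J/2}T$ then equals its compression to the finitely many modes with $\ell+2a\le m$. These include all modes with $E\le J$, because $a\le\omega_a$. From now on $\cM$ is truncated accordingly.

\paragraph{An adapted basis.}
By App.~\ref{app:hankel}, there are monic polynomials $\pi_a$ of degree $a$ with
\begin{equation}\label{eq:pi}
\Lambda(\pi_as^i)=\begin{cases}0&a+i<\omega_a,\\ c_*&a+i=\omega_a,\end{cases}\qquad |c_*|=\left|\frac{W_{a_++1}}{W_{a_-}}\right|^{1/(a_+-a_-+1)},
\end{equation}
where $c_*$ depends only on the block. Let $U_{ia}$ be $\gamma_i/\gamma_a$ times the coefficient of $s^{\underline i}$ in $\pi_a$. Then $U=1+O(\varepsilon)$, and $\tilde\cM=U^\top\cM U$ has entries $\Lambda_D(\pi_a\pi_b)/(\gamma_a\gamma_b)$.

By \eqref{eq:pi}, $\Lambda(\pi_a\pi_bs^i)$ vanishes for $a+b+i<\omega_a$ and equals $c_*$ for $a+b+i=\omega_a$. We insert this in \eqref{eq:taylor} and use the symmetry in $a,b$ to obtain
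\begin{equation}\label{eq:graded}
\tilde\cM_{ab}=O\big(D^{-\max(\omega_a,\omega_b)/2}\big),\qquad
\tilde\cM_{ab}=D^{-\omega/2}\big(\pm B_{ab}+o(1)\big)\ \text{ within a finite block}.
\end{equation}
The sign is that of $c_*$, and $D^{-\infty}$ means smaller than any power.

\paragraph{The limit.}
Let $j=J-\ell$, so that $D^{J/2}T$ acts as $D^{j/2}\cM$. We group the indices according to $\omega_a<j$, $\omega_a=j$ and $\omega_a>j$; a group may be empty. By \eqref{eq:graded},
\begin{equation}
D^{j/2}\tilde\cM=\begin{pmatrix}X&V&0\\V^\top&\pm B&0\\0&0&0\end{pmatrix}+o(1),\qquad V=O(1).
\end{equation}
Write $X=\Omega\hat X\Omega$, with $\Omega=\mathrm{diag}(D^{(j-\omega_a)/4})$. Different blocks have different values of $\omega$, so \eqref{eq:graded} shows that $\hat X$ converges to a direct sum of invertible matrices $\pm B$. As $\|\Omega^{-1}\|\to0$, we get $\|X^{-1}\|\to0$.

Resolvents of symmetric matrices at $z=\mathrm i\sqrt k$ have norm at most $k^{-1/2}$. We may therefore drop the $o(1)$ term and replace $U$ with the identity. The Schur complement formula then gives
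\begin{equation}
(D^{j/2}\cM-z)^{-1}\to 0\oplus(\pm B-z)^{-1}\oplus(-z)^{-1}.
\end{equation}
Since $R_D=\sqrt k\,\mathrm{Im}\,(D^{J/2}T-z)^{-1}$, this proves $\|R_D-R(k)\|\to0$.

For the trace, note that $\Tr T^2=\E\sigma(\bF\cdot\bx/\sqrt D)^2\to\sum_\ell\mu_\ell^2/\ell!$, so we may replace $R_D$ with $R(k)$. By \eqref{eq:action}, the squared Hilbert--Schmidt norm of $T$ restricted to $\cH_{\ell,a}$ tends to $\mu_\ell^2/\ell!$ if $a=0$, and to zero otherwise. The operator $1-R(k)$ involves finitely many modes, so by Cauchy--Schwarz only its $(0,0)$ entries contribute to $\Tr[T^2(1-R(k))]$ in the limit. When $\mu_\ell\ne0$, the index $a=0$ is a block on its own, with $E=\ell$ and $B=|\mu_\ell|$. Hence
\[
\Tr(T^2R_D)\to\mu_\perp^2+\frac{\mu_J^2}{J!}\frac{k}{k+\mu_J^2}=k\,d(k).
\]
This proves Theorem~\ref{thm:spectrum}.\qed

\section{Cavity calculation}\label{sec:cavity}

We now return to finite $N$ and $P$. Let $\Phi_{\mu i}=\sigma(\bF_i\cdot\bx^\mu/\sqrt D)$, $\rho=N\zeta$, and
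\begin{equation}
G=\rho(\Phi\Phi^\top+\rho)^{-1},\qquad H=\rho(\Phi^\top\Phi+\rho)^{-1},\qquad A=\rho^{-1}H\Phi^\top=\rho^{-1}\Phi^\top G .
\end{equation}
The rescaled readout is $\bu=\mathbf w/\sqrt N=A\by$, and the training residual is $\br=\by-\Phi\bu=G\by$. The order parameters are
\begin{equation}
\bar g=\E G_{11},\qquad\bar h=\E H_{11},\qquad\kappa=\frac{\rho}{NP\bar g\bar h}.
\end{equation}
In this section $R_D$ is evaluated at this $\kappa$, and $\delta=D^{-1/2}+n^{-1/2}$.

We write $X\prec x$, or $X=O_\prec(x)$, if for all $\tau,p>0$ one has $\mathbb P(|X|>D^\tau x)\le D^{-p}$ for large $D$. For deterministic $X$ this means $|X|\le D^\tau x$. If moreover each moment of $X$ is polynomially bounded in $D$, Cauchy--Schwarz gives, for any random variable $V$,
\begin{equation}\label{eq:exp}
\E|XV|\le D^\tau x\,\E|V|+D^{-p}\|V\|_2 .
\end{equation}
In every use below, $X$ is built from $\Phi$, $G$, $H$, $A$, $1/G_{11}$ and $1/H_{11}$, and has such moments. The norm $\|V\|_2$ is polynomially bounded, by (A2) and by $\|Tv\|_4\le C\|v\|$. We omit the terms $D^{-p}$.

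\begin{lemma}\label{lem:conc}
One has $\bar g\asymp1$, $\bar h\asymp N/M$ and $\kappa\asymp1/n$. Moreover,
\[
\|G\|\prec\bar g,\qquad\|H\|\prec\bar h,\qquad\|A\|^2\prec\frac1M,\qquad\frac{G_{11}}{\bar g}-1\prec\delta,\qquad\frac{H_{11}}{\bar h}-1\prec\delta .
\]
\end{lemma}

The proof is in App.~\ref{app:rmt}.

\subsection{Mean-field theory}

Let $\lambda'$ be the student trained without the first sample.

\begin{lemma}\label{lem:cavity}
Uniformly in the law of the labels,
\begin{align}
\|\E\lambda'-(1-R_D)f\|&\prec\delta\|y\|_4,\label{eq:mean}\\
P^{-1}\E\,\by^\top G\by&=\bar g\big[\Delta+\langle f,R_Df\rangle+O_\prec(\delta\|y\|_4^2)\big].\label{eq:free}
\end{align}
Likewise, for a function $\psi$ and the vector $\boldsymbol\psi=(\psi(\bF_i))_{i\le N}$,
\begin{equation}\label{eq:dual}
N^{-1}\E\,\boldsymbol\psi^\top H\boldsymbol\psi=\bar h\big[\langle\psi,R_D\psi\rangle+O_\prec(\delta\|\psi\|_4^2)\big].
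\end{equation}
\end{lemma}

\begin{proof}
By homogeneity let $\|y\|_4=1$. Define the dual function
\[
\xi(\bF)=\rho^{-1}\sum_\mu r_\mu\,\sigma(\bF\cdot\bx^\mu/\sqrt D),
\]
and let $\xi'$ be the same function for the problem without the first feature, at the same $\rho$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:loo}
r_1=G_{11}\big[y^1-\lambda'(\bx^1)\big],\qquad u_1=H_{11}\,\xi'(\bF_1).
\end{equation}
By exchangeability and Lemma~\ref{lem:conc},
\begin{equation}\label{eq:sizes}
\|r_1\|_2^2=\frac{\E|G\by|^2}{P}\prec\bar g^2,\qquad\|u_1\|_2^2=\frac{\E|A\by|^2}{N}\prec\frac P{NM}.
\end{equation}
Fix $\varphi\in L^2$ of norm one and set $v=R_D\varphi$. Then $\|v\|\le1$, $\|Tv\|\le\sqrt\kappa$ and $\|T^2v\|\le\kappa$.

In \eqref{eq:loo} we replace $H_{11}$ and $G_{11}$ with their means. Since $\xi'$ is independent of $\bF_1$, and $\lambda'$ of $(\bx^1,y^1)$,
\begin{align}
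\langle v,\E\lambda\rangle&=N\,\E[u_1\,Tv(\bF_1)]=N\bar h\,\langle Tv,\E\xi'\rangle+O_\prec(\delta),\label{eq:c1}\\
N\bar h\,\langle Tv,\E\xi\rangle&=\frac{\E[r_1\,T^2v(\bx^1)]}{\kappa\bar g}=\kappa^{-1}\langle T^2v,f-\E\lambda'\rangle+O_\prec(\delta).\label{eq:c2}
\end{align}
Indeed, by Cauchy--Schwarz and \eqref{eq:sizes}, the error in \eqref{eq:c1} is $\prec N\delta\sqrt{P/(NM)}\sqrt\kappa=\delta\sqrt{n\kappa}$, and that in \eqref{eq:c2} is $\prec\delta\|T^2v\|/\kappa$.

It remains to compare primed and unprimed quantities. With $q_i=Tv(\bF_i)$ and $q'_\mu=T^2v(\bx^\mu)$, the same rank-one formulas give
\[
\langle v,\lambda-\lambda'\rangle=(A^\top\bq)_1\frac{r_1}{G_{11}},\qquad
\langle Tv,\xi-\xi'\rangle=-(A\bq')_1\frac{u_1}{H_{11}} .
\]
The entries of $A^\top\bq$ are exchangeable, and so are those of $A\bq'$. Therefore
\[
\|(A^\top\bq)_1\|_2^2\prec\frac{N\kappa}{PM},\qquad\|(A\bq')_1\|_2^2\prec\frac{P\kappa^2}{NM}.
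\]
By \eqref{eq:sizes}, both $\langle v,\E\lambda-\E\lambda'\rangle$ and $N\bar h\langle Tv,\E\xi-\E\xi'\rangle$ are then $\prec1/n$. Combining \eqref{eq:c1} and \eqref{eq:c2},
\[
\langle v+\kappa^{-1}T^2v,\E\lambda'\rangle=\kappa^{-1}\langle T^2v,f\rangle+O_\prec(\delta).
\]
Here $v+\kappa^{-1}T^2v=\varphi$ and $\kappa^{-1}T^2v=(1-R_D)\varphi$. The bounds are uniform in $\varphi$, which proves \eqref{eq:mean}.

Next, by \eqref{eq:loo},
\[
P^{-1}\E\,\by^\top G\by=\E[y^1r_1]=\bar g\big(\E y^2-\langle f,\E\lambda'\rangle+O_\prec(\delta)\big),
\]
and \eqref{eq:free} follows. We have used only $\kappa\asymp1/n$ and the displayed bounds of Lemma~\ref{lem:conc}. These, like $T$ and $\kappa$, are invariant under the exchange of samples and features. This gives \eqref{eq:dual}.
\end{proof}

\subsection{Self-consistent equations for quadratic loss}

The mean number of degrees of freedom is
\begin{equation}\label{eq:df}
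\df=\E\Tr(\Phi A)=P(1-\bar g)=N(1-\bar h).
\end{equation}
We add a fresh input $\bx^0$, and mark the enlarged system with a $+$. Let $\psi=\sigma(\,\cdot\,\bx^0/\sqrt D)$ and $Q=\rho^{-1}\boldsymbol\psi^\top H\boldsymbol\psi\ge0$. Then $1-G^+_{00}=G^+_{00}Q$.

By eigenvalue interlacing $|\df^+-\df|\le1$, so $\bar g^+=\bar g+O(1/P)$. Lemma~\ref{lem:conc} for the enlarged system gives $\df^+=(1+O_\prec(\delta))P\bar g\,\E Q$. We evaluate $\E Q$ by \eqref{eq:dual} at fixed $\bx^0$. Since $\E_{\bx^0}[\psi\otimes\psi]=T^2$ and $\E_{\bx^0}\|\psi\|_4^2\le C$, the result is
\begin{equation}\label{eq:trace}
\kappa\,\df=\Tr(T^2R_D)+O_\prec(\delta).
\end{equation}
By Lemma~\ref{lem:conc}, $k_D=\kappa D^J$ stays in a compact subset of $(0,\infty)$. Theorem~\ref{thm:spectrum} turns \eqref{eq:trace} into $\df/D^J=d(k_D)+o(1)$. Then \eqref{eq:df} gives $\bar g=g(k_D)+o(1)$ and $\bar h=h(k_D)+o(1)$. By the definition of $\kappa$, $k_D\bar g\bar h=\zeta D^J/P$. Every limit point of $k_D$ therefore solves \eqref{eq:fixed} with $g,h\ge0$.

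This solution is unique. If $\alpha>0$, the function $kgh$ is strictly increasing on the interval where $g,h>0$. If $\alpha=0$, the equation reads $\beta d(k)=1$, and $d$ is strictly decreasing because $\mu_\perp>0$ by (A3). Thus $k_D\to k$.

The free energy
\begin{equation}
\cF_D(\zeta)=\frac1P\E\,\by^\top G\by=\frac1P\E\min_\bu\big(|\by-\Phi\bu|^2+N\zeta|\bu|^2\big)
\end{equation}
is concave in $\zeta$, and $\cF_D-\zeta\cF_D'=\E r_1^2$. By \eqref{eq:free} and Theorem~\ref{thm:spectrum}, $\cF_D=g\,\cE_1+o(1)$ for every $\zeta>0$. The labels enter $\cE_1$ and $\cE_2$ through finitely many bounded numbers, namely $\Delta$ and the squared projections of $f$ on the eigenspaces of $R$. It suffices to work along subsequences where these converge. Then $\cF_D$ has a differentiable limit $\cF=g\,\cE_1$, and concavity implies $\cF_D'\to\cF'$~\cite[Thm.~25.7]{rockafellar}.

Suppose that $\alpha>0$. We have $k\partial_k\cE_1=\cE_1-\cE_2$ and $k\partial_kg=\alpha e$, while \eqref{eq:fixed} gives
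\[
\Gamma=\frac{\partial\log\zeta}{\partial\log k}=1+\frac{\alpha e}g+\frac{\beta e}h .
\]
Consequently
\begin{equation}
\E r_1^2\to g\,\cE_1-\frac{\alpha e\,\cE_1+g(\cE_1-\cE_2)}\Gamma=\frac g\Gamma\Big(\cE_2+\frac{\beta e}h\cE_1\Big).
\end{equation}
If $\alpha=0$, then $g=1$, $h=0$ and $k$ does not depend on $\zeta$, so $\E r_1^2\to\cE_1$.

By \eqref{eq:loo}, the generalization error of $\lambda'$ is $\E(r_1/G_{11})^2=g^{-2}\E r_1^2+o(1)$. In both cases this is the first formula in \eqref{eq:error}. The second follows from \eqref{eq:mean} and Theorem~\ref{thm:spectrum}. The student $\lambda'$ uses $P-1$ samples, and replacing $P$ with $P+1$ does not affect (A3). Theorem~\ref{thm:main} is proved.\qed

\section{Strongly separated regimes}\label{sec:separated}

When $K\ne L$, Eq.~\eqref{eq:error} simplifies to
\begin{equation}\label{eq:separated}
\epsilon_g=\frac{\cE_2}{g+\alpha e}+o(1)\quad(K<L),\qquad\qquad\epsilon_g=\cE_1+o(1)\quad(K>L).
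\end{equation}

The second value is the best that any readout can achieve:
\begin{equation}\label{eq:width}
\E_{F}\inf_{\mathbf w}\E_{\bx,y}(y-\lambda(\bx))^2=\cE_1+o(1),\qquad J=L,\quad\beta d(k)=1,
\end{equation}
for non-polynomial $\sigma$. To see this, choose any $K>L$. The upper bound is \eqref{eq:separated}. The left-hand side is at least the mean unregularized training error $P^{-1}\E\,\by^\top G_0\by$, where $G_0$ projects on $\ker\Phi^\top$. By \eqref{eq:gap} below, $\|G-G_0\|\prec N/P$, so this lower bound is $\cF_D+o(1)=\cE_1+o(1)$.

In two regimes the student becomes deterministic:
\begin{enumerate}
\item[(i)] $K<L$ and $\mu_K=0$, which includes every non-integer $K$; here we set $\chi=\mu_\perp^2/\zeta$;
\item[(ii)] $K>L$ and $L$ is not an integer; here we set $\chi=0$.
\end{enumerate}
In both, $g=1/(1+\chi)$. In (i) we have $e=d$ and $k=\alpha\zeta(1+\chi)$, and in (ii) we have $\cE_1=\cE_2$. Hence $\epsilon_g=\Delta+\|Rf\|^2+o(1)$ in either case. Comparing with $\epsilon_g=\Delta+\|f-\E\lambda\|^2+\E\|\lambda-\E\lambda\|^2$, we obtain
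\begin{equation}\label{eq:deterministic}
\E\,\|\lambda-(1-R)f\|^2\to0 .
\end{equation}

This property extends to other losses. Let $\cL_\chi(y,\lambda)=\min_z[\cL(y,z)+(z-\lambda)^2/(2\chi)]$, with $\cL_0=\cL$, and let $\Pi_*$ project on the blocks with $E=J$.

\begin{theorem}\label{thm:loss}
Assume (A1)--(A3) and regime (i) or (ii). Suppose that $0<c\le\partial_\lambda^2\cL\le C$, $\E|\cL(y,0)|<\infty$ and $\E[\partial_\lambda\cL(y,0)^4]\le C$. Let $\lambda_*$ be the function in the span of the modes with $E\le J$ that minimizes
\begin{equation}\label{eq:variational}
\E\,\cL_\chi\big(y,\lambda_*(\bx)\big)+\frac{\zeta\alpha}2\|B^{-1}\Pi_*\lambda_*\|^2 .
\end{equation}
Then the minimizer of \eqref{eq:erm} satisfies $\E_\bx|\lambda(\bx)-\lambda_*(\bx)|\to0$ in probability.
\end{theorem}

The proof is in App.~\ref{app:loss}. For binary labels, the classification error is therefore $\mathbb P(y\ne\sgn\lambda_*(\bx))+o(1)$, provided that the law of $\lambda_*(\bx)$ does not accumulate mass at zero.

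\section{Effective theory for specific activations}\label{sec:examples}

By \eqref{eq:rule}, all modes are learned at their own degree if and only if no $W_j$ vanishes, for any $\ell$. Table~\ref{tab:exponents} shows how the staircase changes otherwise.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
Teacher & $1$ & $|\bx|^2-D$ & $x_1$ & $x_1(|\bx|^2-D-2)$ & $x_1x_2x_3$\\
Mode $(\ell,a)$ & $(0,0)$ & $(0,1)$ & $(1,0)$ & $(1,1)$ & $(3,0)$\\\hline
all $W_j\ne0$ & $0$ & $2$ & $1$ & $3$ & $3$\\
ReLU & $0$ & $\infty$ & $1$ & $\infty$ & $\infty$\\
ReLU$\,-\,1/\sqrt{2\pi}$ & $1$ & $1$ & $1$ & $\infty$ & $\infty$\\
$\He_3$ & $\infty$ & $\infty$ & $2$ & $2$ & $3$\\
$\He_5$ & $\infty$ & $\infty$ & $3$ & $3$ & $4$
\end{tabular}
\caption{Exponents $E(\ell,a)$ from Eq.~\eqref{eq:rule}, for teachers normalized in $L^2$. The first row is the polynomial rule.}
\label{tab:exponents}
\end{table}

\paragraph{Delayed steps.}
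Let $\mu_{\ell+2j}$ be the first non-zero coefficient among $\mu_\ell,\mu_{\ell+2},\dots$. Then $c_0=\dots=c_{j-1}=0\ne c_j$, and the first block is $\{0,\dots,j\}$. Harmonic teachers of degree $\ell$, in particular the multilinear ones, thus have exponent
\begin{equation}
E(\ell,0)=\ell+j .
\end{equation}
For $j=1$, Eq.~\eqref{eq:B} gives $B^2=\mu_{\ell+2}^2/2$. If moreover $K=\ell+1<L$ and $\mu_{\ell+1}=0$, such a teacher of unit norm is learned along the curve
\begin{equation}
\epsilon_g=\Delta+\left(1+\frac{\mu_{\ell+2}^2}{2(\zeta+\mu_\perp^2)}\,\frac P{D^{\ell+1}}\right)^{-2}+o(1).
\end{equation}

As an example, take $\sigma=\He_3$, $K=2<L$ and $y=\sgn(\boldsymbol\theta\cdot\bx)$. The only block with $E\le2$ consists of the modes $(1,0)$ and $(1,1)$, and it has $B^2=18$. The teacher has a component $O(D^{-1/2})$ on the second mode. By \eqref{eq:deterministic}, the student converges to a positive multiple of $\boldsymbol\theta\cdot\bx/|\boldsymbol\theta|$, so its classification error tends to $0$. The equations of~\cite{AFP} predict $1/2$, since $\mu_1=0$.

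The effect needs fluctuating weight norms. If $|\bF_i|=\sqrt D$, Eq.~\eqref{eq:action} at $t=1$ shows that $\mu_\ell=0$ makes every feature orthogonal to $\mathcal Y_\ell$.

For $j=2$ the block also mixes its modes:
\begin{equation}
B=\frac{|\mu_{\ell+4}|}2\begin{pmatrix}1/2&0&1/\sqrt2\\0&1&0\\1/\sqrt2&0&0\end{pmatrix}.
\end{equation}
Along this step, a student trained on $Y$ acquires a component of order one on $Yp_2(|\bx|^2)$, which the teacher does not contain. No redefinition of the coefficient $\mu_\ell$ in a polynomial student accounts for this.

\paragraph{Early steps.}
The upper modes of a block are learned before their degree. For the centered ReLU, $\phi_0=(\sqrt t-1)/\sqrt{2\pi}$, and the first block of $\ell=0$ is $\{0,1\}$. The quadratic teacher $(|\bx|^2-D)/\sqrt{2D}$ is then learned at $N,P\sim D$.

\paragraph{Missing steps.}
For the plain ReLU, $\phi_\ell=\mu_\ell t^{(1-\ell)/2}$, so the Hankel matrices have rank at most one and no mode with $a\ge1$ is ever learned. All odd coefficients beyond $\mu_1$ vanish, so the failure on cubic teachers observed in~\cite{AFP} persists at every polynomial scale. These obstructions reflect the homogeneity of the ReLU. The next statement, proved in App.~\ref{app:hankel}, shows that every obstruction is of this type.

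\begin{proposition}\label{prop:universal}
All modes with $\ell$ even (respectively odd) have a finite exponent if and only if the dilations $z\mapsto\sigma_\pm(cz)$, $c>0$, of the even (respectively odd) part $\sigma_\pm$ of $\sigma$ span a space of infinite dimension.
\end{proposition}

For the ELU, both parts contain $e^{-|z|}$, so every mode is eventually learned.

\section{Conclusions and perspectives}

We have determined the average learning curve of the Gaussian RFM with quadratic loss, for arbitrary teachers and polynomial scalings. The polynomial rule is the special case in which no Hankel determinant vanishes. In general, the degree of a mode must be replaced by the mean degree of its block.

Some parts of the replica theory of~\cite{AFP} remain outside our proofs. Outside regimes (i) and (ii), we obtain the mean student and its mean squared error, but not the classification error or results for other losses. Theorem~\ref{thm:loss} does not cover the logistic and hinge losses. The regularization is fixed as $D\to\infty$, and we have not estimated the corrections at moderate $D$.

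A natural next question concerns random biases, which add to each unit a variable that does not concentrate and may change the exponents of the radial modes. Another is whether the block structure survives in deeper models.

\appendix

\section{Kernel on the Laguerre basis}\label{app:laguerre}

We can write $\phi_\ell(t)=\int\sigma(z)(-\partial_z)^\ell\,(2\pi t)^{-1/2}e^{-z^2/2t}\,\mathrm dz$. Hence $\phi_\ell$ is analytic on $t>0$, and the heat equation gives $\phi_{\ell+2}=2\phi_\ell'$. Each $\vartheta^j\phi_\ell$ equals $t^{-\ell/2}\E[\sigma(\sqrt tZ)q(Z)]$ for some polynomial $q$. By (A1), it is bounded by $C_j(t^C+t^{-C})$.

\paragraph{Proof of \eqref{eq:action} and \eqref{eq:M}.}
With $\hat\bF=\bF/|\bF|$ and $t=|\bF|^2/D$,
\begin{equation}\label{eq:hermite}
\sigma(\bF\cdot\bx/\sqrt D)=\sum_{m\ge0}\frac{t^{m/2}\phi_m(t)}{m!}\He_m(\hat\bF\cdot\bx).
\end{equation}
Let $f$ be a combination of Hermite polynomials of degree $m$, with top homogeneous part $f^{\rm top}$. Integration by parts gives $\E[f\He_m(\hat\bF\cdot\bx)]=m!\,f^{\rm top}(\hat\bF)$, so $Tf=D^{-m/2}\phi_m(t)f^{\rm top}(\bF)$.

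If $\varpi$ is the density of $\chi^2_{D+2\ell}$, the Rodrigues formula reads
\[
\gamma_a\,p_a(z)\varpi(z)=(-\partial_z)^a[z^a\varpi(z)].
\]
Thus $p_a$ has leading coefficient $1/(2^a\gamma_a)$. Taking $f=Yp_a$, and using $\phi_{\ell+2a}=2^a\phi_\ell^{(a)}$ and $t^a\partial_t^a=\vartheta^{\underline a}$, we get \eqref{eq:action}.

For $\|Y\|=1$, the variable $|\bF|^2$ has law $\chi^2_{D+2\ell}$ under the Gaussian measure weighted by $Y^2$. By the Rodrigues formula, $\E[\varphi(t)p_b(Dt)]=\gamma_b^{-1}\E[\vartheta^{\underline b}\varphi(t)]$ for $\varphi=\vartheta^{\underline a}\phi_\ell$, the boundary terms being zero for large $D$. This gives \eqref{eq:M}.

\paragraph{Proof of \eqref{eq:taylor}.}
We have $\E t^s=\Gamma(D/2+\ell+s)/[\Gamma(D/2+\ell)(D/2)^s]$. By Stirling's formula, $\E t^{\tau/\varepsilon}\to e^{\tau^2/2}$ for every real $\tau$. Hence
\[
\frac{\E(\log t)^i}{i!}=\varepsilon^i(\mathsf m_i+o(1)),\qquad\E\big[|\log t|^i(t^C+t^{-C})\big]=O(\varepsilon^i).
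\]
The $i$-th derivative of $q(\vartheta)\phi_\ell$ with respect to $\log t$, at $t=1$, is $\Lambda(q\,s^i)$. Taylor's theorem concludes the proof.

\paragraph{Proof of \eqref{eq:tail}.}
Let $f=\sum_{j>m}f_j$ be a Hermite expansion, and put $\eta_{j,\hat\bF}=\He_j(\hat\bF\cdot\bx)/\sqrt{j!}$. By \eqref{eq:hermite} and Cauchy--Schwarz,
\[
|Tf(\bF)|^2\le\E_Z[\sigma(\sqrt tZ)^2]\sum_{j>m}\langle f_j,\eta_{j,\hat\bF}\rangle^2 .
\]
The two factors are independent, and the first has bounded mean. We bound the operator norm of $\E[\eta_{j,\hat\bF}\otimes\eta_{j,\hat\bF}]$ by its Hilbert--Schmidt norm. With $\hat\bF'$ an independent copy of $\hat\bF$, this norm is
\[
\big(\E(\hat\bF\cdot\hat\bF')^{2j}\big)^{1/2}\le\big(\E(\hat\bF\cdot\hat\bF')^{2m+2}\big)^{1/2}\le C_mD^{-(m+1)/2}.
\]
Summing over $j$ gives \eqref{eq:tail}.

\section{Blocks of Hankel determinants}\label{app:hankel}

\paragraph{Proof of \eqref{eq:pi}.}
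This classical construction~\cite{gragg} is included for completeness. The number $W_j$ is the determinant of the form $\Lambda(qq')$ on polynomials of degree less than $j$.

Suppose that $W_j\ne0$. There is then a unique monic $\pi$ of degree $j$ with $\Lambda(\pi s^i)=0$ for $i<j$. Let $r\ge j$ be the first index with $c_*=\Lambda(\pi s^r)\ne0$, and $r=\infty$ if there is none. For $j<i\le r$, the polynomial $\pi$ lies in the kernel of the form on degrees less than $i$, so $W_i=0$.

Set $\pi_a=s^{a-j}\pi$ for $j\le a\le r$. Then $\Lambda(\pi_as^i)$ vanishes for $a+i<j+r$ and equals $c_*$ for $a+i=j+r$. If $r<\infty$, consider the basis $1,\dots,s^{j-1},\pi_j,\dots,\pi_r$. In it the form is block diagonal, and its second block is anti-triangular with anti-diagonal $c_*$. Hence $W_{r+1}=\pm W_jc_*^{r-j+1}\ne0$. Thus $\{j,\dots,r\}$ is a block, \eqref{eq:pi} holds on it, and we continue by induction from $W_0=1$.

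\paragraph{Proof of Proposition~\ref{prop:universal}.}
By the construction above, sector $\ell$ has an infinite exponent if and only if some polynomial $\pi\ne0$ satisfies $\Lambda(\pi s^i)=0$ for all $i$. By analyticity, this means $\pi(\vartheta)\phi_\ell\equiv0$.

Write $\ell=\ell_0+2j$ with $\ell_0\in\{0,1\}$. Since $\phi_\ell=2^jt^{-j}\vartheta^{\underline j}\phi_{\ell_0}$, such an equation implies $\pi(\vartheta-j)\vartheta^{\underline j}\phi_{\ell_0}\equiv0$. So some sector of this parity has an infinite exponent if and only if $\phi_{\ell_0}$ solves a non-trivial linear equation with constant coefficients in the variable $\log t$. This happens exactly when its translates in $\log t$ span a space of finite dimension.

The linear map $\sigma_\pm\mapsto\phi_{\ell_0}$ sends $\sigma_\pm(cz)$ to $c^{\ell_0}\phi_{\ell_0}(c^2t)$. It is injective, because the derivatives of $\phi_{\ell_0}$ at $t=1$ give all the Hermite coefficients of $\sigma_\pm$. The two spans therefore have the same dimension.\qed

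\section{Results on random matrices}\label{app:rmt}

Here we prove Lemma~\ref{lem:conc}. By (A1), all moments of $\Phi_{\mu i}$ and of $\sigma'(\bF_i\cdot\bx^\mu/\sqrt D)$ are bounded uniformly in $D$.

\paragraph{Norms.}
Always $\|G\|,\|H\|\le1$ and $\|A\|^2\le1/(4\rho)$. These bounds suffice when $K\le L$, since then $M\asymp N$. For $K>L$ we claim that, with probability at least $1-D^{-p}$ for every $p$,
\begin{equation}\label{eq:gap}
\Phi^\top\Phi\succeq cP .
\end{equation}
This implies $\|H\|\le CN/M$ and $\|A\|^2\le C/M$.

Given the features, the rows of $\Phi$ are independent. By \eqref{eq:hermite}, with $t_i=|\bF_i|^2/D$, their second-moment matrix is
\[
\mathcal K_{ij}=\sum_m\frac{(t_it_j)^{m/2}\phi_m(t_i)\phi_m(t_j)}{m!}(\hat\bF_i\cdot\hat\bF_j)^m ,
\]
a sum of positive semidefinite terms. By (A3) there is $m>2L$ with $\mu_m\ne0$. We have $t_i-1\prec D^{-1/2}$, and $\hat\bF_i\cdot\hat\bF_j\prec D^{-1/2}$ for $i\ne j$. The $m$-th term is therefore diagonally dominant, and $\mathcal K\succeq c'>0$ with the required probability.

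Now replace with zero the rows whose squared norm exceeds $\Theta=ND^{(K-L)/2}$. This can only decrease $\Phi^\top\Phi$, and by Markov's inequality it changes $\mathcal K$ by $o(1)$ in norm. We use the matrix Chernoff bound~\cite{tropp}: a sum of independent positive semidefinite $N\times N$ matrices of norm at most $\Theta$, whose mean is $\succeq b$, is $\succeq b/2$ with probability at least $1-Ne^{-b/(8\Theta)}$. Taking $b=c'P/2$ proves \eqref{eq:gap}.

\paragraph{Means.}
A positive definite matrix $X$ satisfies $(X^{-1})_{11}\ge1/X_{11}$. Thus
\[
\frac1{G_{11}}\le1+\frac1\rho\sum_i\Phi_{1i}^2,\qquad\frac1{H_{11}}\le1+\frac1\rho\sum_\mu\Phi_{\mu1}^2 .
\]
Jensen's inequality gives $\bar g\ge c$ and $\bar h\ge cN/M$. Together with the norm bounds, this yields $\bar g\asymp1$, $\bar h\asymp N/M$ and $\kappa\asymp M/(NP)=1/n$.

\paragraph{Fluctuations.}
With $\mathbf e_1$ the first basis vector, $\mathrm dG_{11}=-2(G\mathbf e_1)^\top\mathrm d\Phi\,(A\mathbf e_1)$. Let $F$ and $X$ be the matrices with rows $\bF_i$ and $\bx^\mu$, so that $\|F\|^2+\|X\|^2\prec M+D$. The gradient with respect to all their entries satisfies
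\[
|\nabla G_{11}|^2\le4\|G\|^2\|A\|^2\,\frac{\|F\|^2+\|X\|^2}D\,\max_{\mu,i}\sigma'\Big(\frac{\bF_i\cdot\bx^\mu}{\sqrt D}\Big)^2\prec\bar g^2\Big(\frac1D+\frac1M\Big).
\]
A locally Lipschitz function $\Psi$ of a standard Gaussian vector obeys $\|\Psi-\E\Psi\|_p\le C_p\|\,|\nabla\Psi|\,\|_p$, with $C_p$ independent of the dimension~\cite{pisier}. By \eqref{eq:exp}, $\|G_{11}-\bar g\|_p\prec\delta\bar g$ for every $p$, and Markov's inequality gives $G_{11}/\bar g-1\prec\delta$. The same argument applies to $\mathrm dH_{11}=-2(A^\top\mathbf e_1)^\top\mathrm d\Phi\,(H\mathbf e_1)$.\qed

\section{Non-quadratic losses}\label{app:loss}

We prove Theorem~\ref{thm:loss} by constructing labels whose ridge solution almost minimizes \eqref{eq:erm}.

The objective \eqref{eq:variational} is uniformly strongly convex in $L^2$, with bounded gradient at zero, so $\|\lambda_*\|\le C$. As $\lambda_*$ is a polynomial of degree at most $2J$, hypercontractivity~\cite{janson} gives $\|\lambda_*\|_4\le C$. The variable $\psi=-\partial_\lambda\cL_\chi(y,\lambda_*(\bx))$ is then bounded in $L^4$. By the definition of $\cL_\chi$, it satisfies
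\begin{equation}\label{eq:prox}
\psi=-\partial_\lambda\cL\big(y,\lambda_*(\bx)+\chi\psi\big).
\end{equation}
Stationarity of \eqref{eq:variational} says that $\bar\psi=\E[\psi|\bx]$ is orthogonal to the modes with $E<J$, and that $\Pi_*\bar\psi=\zeta\alpha B^{-2}\Pi_*\lambda_*$.

Define $\tilde y=\lambda_*(\bx)+(1+\chi)\psi$. In regime (i) we have $k=\alpha\zeta(1+\chi)$, and in regime (ii) $\Pi_*=0$. In both, $(1-R)\E[\tilde y|\bx]=\lambda_*$. Let $\tilde\bu$, $\tilde\br$ and $\tilde\lambda$ be the readout, residual and student of ridge regression on the labels $\tilde y$. By \eqref{eq:deterministic}, $\E\|\tilde\lambda-\lambda_*\|^2\to0$, and the same holds without the first sample.

Since $G_{11}\le1$ and $G_{11}\to1/(1+\chi)$ in probability, Eq.~\eqref{eq:loo} gives, up to errors vanishing in $L^2$,
\[
\tilde r_\mu\simeq\psi^\mu,\qquad(\Phi\tilde\bu)_\mu=\tilde y^\mu-\tilde r_\mu\simeq\lambda_*(\bx^\mu)+\chi\psi^\mu .
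\]
By \eqref{eq:prox}, the vector with entries $z_\mu=\partial_\lambda\cL(y^\mu,(\Phi\tilde\bu)_\mu)+\tilde r_\mu$ then satisfies $\E|\mathbf z|^2=o(P)$.

As $\rho\tilde\bu=\Phi^\top\tilde\br$, the gradient of \eqref{eq:erm} with respect to $\bu$, at $\tilde\bu$, is $\Phi^\top\mathbf z$. Let $\mathbf v$ be the difference between $\tilde\bu$ and the true minimizer. Strong convexity gives
\[
c|\Phi\mathbf v|^2+\rho|\mathbf v|^2\le|\mathbf z|\,|\Phi\mathbf v| ,
\]
so both $|\Phi\mathbf v|^2/P$ and $\rho|\mathbf v|^2/P$ tend to zero in probability.

To pass to a test point, write $\lambda_{\mathbf v}(\bx)=\sum_iv_i\sigma(\bF_i\cdot\bx/\sqrt D)$. For $\eta>0$, the symmetrization and contraction inequalities~\cite{ledoux} give
\[
\E\sup_{\rho|\mathbf v|^2\le\eta P}\Big|\E_\bx|\lambda_{\mathbf v}(\bx)|-\frac1P\sum_\mu|(\Phi\mathbf v)_\mu|\Big|\le4\sqrt{\frac{\eta P}\rho}\sqrt{\frac{N\,\E\Phi_{11}^2}P}\le C\sqrt\eta .
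\]
Since $\eta$ is arbitrary, $\E_\bx|\lambda-\tilde\lambda|\to0$ in probability, and the theorem follows.\qed

\end{document}
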